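\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\alph{enumi})}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Pp{\mathbb{P}}
\newcommand\I{\mathbf{1}}
\newcommand\MM{\mathcal{M}}
\newcommand\EE{\mathcal{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\RR{\mathcal{R}}
\newcommand\Cp{\operatorname{Cap}}
\newcommand\FE{\mathrm{FE}}
\newcommand\BE{\mathrm{BE}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}\allowdisplaybreaks

\title{\Large\bfseries Necessary and sufficient conditions for absolute continuity to imply finite entropy under purely discontinuous Girsanov transforms}
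\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Schilling and Vondra\v{c}ek showed that, under a Fuchsian decay condition, a stable process and its purely discontinuous Girsanov transform have bounded relative entropy whenever their laws are equivalent. We replace the Fuchsian condition by necessary and sufficient conditions, valid for every conservative Hunt process. For isotropic unimodal L\'evy processes, with no scaling assumption if $d\ge3$, the conditions are explicit. Finiteness of the entropy is governed by Hardy's inequality, and boundedness by a scale-invariant Kato-type bound. Hardy's inequality also characterizes when the entropy is comparable to the R\'enyi divergence of order $1/2$.
\end{abstract}

\section{Introduction}

Two equivalent probability measures may have infinite relative entropy. For the laws of Markov processes on the time interval $[0,\infty)$, this is the difference between an additive functional being a.s.\ finite and being integrable. Ben-Ari and Pinsky \cite{BAP} found that the difference disappears for uniformly elliptic diffusions with Fuchsian drifts, that is, drifts of order $(1+|x|)^{-1}$. In this paper we determine exactly when it disappears for changes of the jump intensity.

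Let $X=(X_t,\MM,\MM_t,\Pp_x)$ be a conservative Hunt process on a locally compact separable metric space $E$. We use its canonical realization and denote its L\'evy system by $(N,H)$. A Borel function $F:E\times E\to\R$ is called \emph{admissible} if it vanishes on the diagonal, $b^{-1}\le 1+F\le b$ for some $b\ge1$, and
$$
 \E_x\sum_{s\le t}F^2(X_{s-},X_s)<\infty\quad\text{for all } x\in E,\ t>0 .
$$
Neither $X$ nor $F$ has to be symmetric. We write $\Pp^F_x$ for the law of the purely discontinuous Girsanov transform which multiplies the jump kernel by $1+F$, see Section~\ref{sec-2}, and we set
$$
 h_F(x):=\int_E F^2(x,y)\,N(x,dy).
$$
The relative entropy is $\HH(\mu;\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. The R\'enyi divergence of order $1/2$ is $\RR(\mu;\nu)=-2\log\int\sqrt{d\mu\,d\nu}$. Jensen's inequality gives $\RR\le\HH$, and $\RR(\mu;\nu)=\infty$ precisely when $\mu\perp\nu$.

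Schilling and Vondra\v{c}ek \cite[Theorem 1.2]{SV} considered the isotropic $\alpha$-stable process in $\R^d$, $\alpha<2\wedge d$, and symmetric $F$. They proved that $\Pp_x$ and $\Pp_x^F$ are either singular or equivalent. In the second case they obtained $\sup_x\HH(\Pp_x;\Pp^F_x)<\infty$, provided that
\begin{equation}\label{e:fuchs}
 0\le F(x,y)\le C\,\frac{|x-y|^\beta}{1+|x|^\beta+|y|^\beta}\qquad\text{for some }\beta>\alpha/2 .
\end{equation}
Their counterexample \cite[Theorem 1.3]{SV} shows that the exponent in the denominator cannot be lowered to $\gamma<\alpha/2$. Vondra\v{c}ek and Wagner \cite{VW} extended both results to subordinate Brownian motions whose Laplace exponent is a complete Bernstein function with global lower and upper scaling. They also describe a master's thesis which generalizes \cite[Theorem 1.2]{SV} assuming a uniform Harnack inequality and a condition on unavoidable sets. The conditions in these works are sufficient ones.

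We call a non-negative admissible function $\Phi$ an \emph{envelope}. For $o\in E$ we ask when $\Phi$ has the following finite entropy and bounded entropy properties.
\begin{enumerate}
\item[$(\FE_o)$] If $F$ is admissible, $|F|\le\Phi$ and $\Pp_o\ll\Pp_o^F$, then $\HH(\Pp_o;\Pp_o^F)<\infty$.
\item[$(\BE_o)$] If $F$ is admissible, $|F|\le\Phi$ and $\Pp_o\ll\Pp_o^F$, then $\sup_x\HH(\Pp_x;\Pp_x^F)<\infty$.
\end{enumerate}
Our first theorem answers both questions in terms of the potential kernel
$$
 \nu_x(B):=\E_x\int_0^\infty \I_B(X_t)\,h_\Phi(X_t)\,dH_t .
$$

\begin{thm}\label{t:1}
Let $X$ be a conservative Hunt process, $\Phi$ an envelope and $o\in E$.
\begin{enumerate}
\item $(\FE_o)$ holds if and only if there are a Borel set $D$ with $\nu_o(D)<\infty$ and a constant $C$ such that
\begin{equation}\label{e:second}
 \int_B\nu_y(B)\,\nu_o(dy)\le C\big(\nu_o(B)+\nu_o(B)^2\big)\quad\text{for all Borel sets }B\subset E\setminus D.
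\end{equation}
\item $(\BE_o)$ holds if and only if there is a constant $C$ such that
\begin{equation}\label{e:first}
 \nu_x(B)\le C\big(1+\nu_o(B)\big)\quad\text{for all }x\in E\text{ and all Borel sets }B.
\end{equation}
\item If $F$ is admissible and $\sup_x\HH(\Pp_x;\Pp^F_x)<\infty$, then $\Pp_x\sim\Pp^F_x$ for all $x$, and $\sup_x\E_x[(d\Pp^F_x/d\Pp_x)^p]<\infty$ for some $p>1$. In particular, $\sup_x\HH(\Pp^F_x;\Pp_x)<\infty$.
\end{enumerate}
\end{thm}

Now let $X$ be an \emph{isotropic unimodal} L\'evy process in $\R^d$. By this we mean that $X_t-X_0$ has a radial, radially non-increasing density $p_t$ for every $t>0$. We take $H_t=t$. We assume that the characteristic exponent $\psi$ satisfies, for some $c_0\ge1$ and $0<\alpha<d$,
\begin{equation}\label{e:S}
 \psi(n\xi)\le c_0\,n^\alpha\psi(\xi),\qquad \xi\in\R^d,\ n=1,2,\dots
\end{equation}
For $d\ge3$ this is no restriction, because $\psi(n\xi)\le n^2\psi(\xi)$ always holds. For $d\le2$ it covers all processes in \cite{SV,VW}. Put $g:=\int_0^\infty p_t\,dt$ and $Gw:=g*w$. For a Borel function $w\ge0$, let $\Lambda(w)\in[0,\infty]$ be the best constant in Hardy's inequality
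$$
 \int u^2w\,dx\le\Lambda(w)\,\EE(u,u),\quad u\in C_c^\infty(\R^d),\qquad
 \EE(u,u):=(2\pi)^{-d}\int\psi\,|\widehat u|^2\,d\xi,
$$
and let
$$
 \kappa(w):=\sup_{x\ne0}\int_{|y-x|<|x|/2}g(y-x)\,w(y)\,dy .
$$

\begin{thm}\label{t:2}
Let $X$ be an isotropic unimodal L\'evy process satisfying \eqref{e:S}, let $\Phi$ be an envelope and $o\in\R^d$.
\begin{enumerate}
\item There is a constant $C=C(d,\alpha,c_0,b)$ such that every admissible $F$ with $b^{-1}\le1+F\le b$ and $\Lambda(h_F)<\infty$ satisfies
\begin{equation}\label{e:main}
 \RR(\Pp_x;\Pp_x^F)\le\HH(\Pp_x;\Pp_x^F)\le C\big(1+\Lambda(h_F)\big)\,\RR(\Pp_x;\Pp_x^F),\qquad x\in\R^d .
\end{equation}
Conversely, suppose that $\HH(\Pp_x;\Pp_x^F)\le C'\,\RR(\Pp_x;\Pp_x^F)$ for all $x$ and all admissible $F$ with $0\le F\le\Phi$. Then $\Lambda(h_\Phi)\le c\,C'$, where $c$ depends only on $\sup\Phi$.
\item $(\FE_o)$ holds if and only if $h_\Phi=w_1+w_2$ with $w_1,w_2\ge0$, $Gw_1(o)<\infty$ and $\Lambda(w_2)<\infty$.
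\item $(\BE_o)$ holds if and only if $\kappa(h_\Phi)<\infty$. In this case, for every admissible $F$ with $|F|\le\Phi$, either $\Pp_x\perp\Pp_x^F$ for all $x$, or $\Pp_x\sim\Pp_x^F$ for all $x$ and
$$
 \sup_x\big(\HH(\Pp_x;\Pp_x^F)+\HH(\Pp_x^F;\Pp_x)\big)<\infty .
$$
\end{enumerate}
\end{thm}

Part (c) contains the entropy bounds of \cite{SV,VW}, see Example~\ref{ex:fuchs}. It allows signed and non-symmetric $F$ and bounds both entropies. The condition $\kappa(h_F)<\infty$ is necessary for bounded entropy even for a single $F$, since $\HH(\Pp_x;\Pp_x^F)$ is comparable to $Gh_F(x)$. Part (a) turns the implication ``not singular, hence finite entropy'' into an inequality, and its converse shows that the linear growth in $\Lambda$ is optimal. Example~\ref{ex:cyl} shows that $(\FE_o)$ is strictly weaker than $(\BE_o)$ and does not force $h_\Phi$ to vanish at infinity.

Under Hardy's inequality alone, Theorem~\ref{t:2} makes no claim about $\HH(\Pp_x^F;\Pp_x)$. We obtain this entropy only in the original setting of \cite{SV}, using the known Green function estimates for the transformed process.

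\begin{thm}\label{t:3}
Let $X$ be the isotropic $\alpha$-stable process in $\R^d$, $0<\alpha<2\wedge d$.
\begin{enumerate}
\item If $F$ is admissible and symmetric and $\Lambda(h_F)<\infty$, then, with constants independent of $x$,
$$
 \RR(\Pp_x;\Pp_x^F)\asymp\HH(\Pp_x;\Pp_x^F)\asymp\HH(\Pp_x^F;\Pp_x)\asymp\int|x-y|^{\alpha-d}\,h_F(y)\,dy .
$$
\item Let $\beta>\alpha/2$ and let $\omega:[0,\infty)\to(0,\infty)$ be non-decreasing and unbounded. There is a symmetric admissible $F$ with
$$
 0\le F(x,y)\le\omega(|x|\vee|y|)\,\frac{|x-y|^\beta}{1+|x|^\beta+|y|^\beta}
$$
such that, for every $x$, $\Pp_x\sim\Pp_x^F$ and both relative entropies are infinite.
\end{enumerate}
\end{thm}

The choice $\omega(r)=\frac16(1\vee r)^{\beta-\gamma}$ extends \cite[Theorem 1.3]{SV} from $\gamma<\alpha/2$ to the full range $\gamma<\beta$.

Let us indicate the earlier ideas on which we draw. The a.s.\ finiteness of an additive functional amounts to its integrability outside a transient set; see Grigor'yan and Hansen \cite{GH}, Kolb and Savov \cite{KS}, and Baguley, D\"oring and Kyprianou \cite{BDK}. Our problem is to decide when this exceptional set can be ignored. We use the link between second moments and hitting probabilities, as in \cite{BPP}, an exhaustion argument of the kind used in Nikishin's factorization theorem, and Maz'ya's capacitary method \cite{Ma}. Theorem~\ref{t:1}(c) is a Markovian case of the reverse H\"older inequality for exponentials of BMO martingales \cite{DDM}; we include a short proof. The estimate \eqref{e:main} comes from a reverse Jensen inequality, Theorem~\ref{t:jensen}. For the Laplacian, related exponential decay estimates are due to Dal Maso and Mosco \cite{DM}. For potentials of the opposite sign and quasi-metric kernels, exponential bounds under an $L^2$ condition are due to Frazier, Nazarov and Verbitsky \cite{FNV}.

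Section~\ref{sec-2} reduces our questions to continuous additive functionals. Section~\ref{sec-3} treats these for general processes and proves Theorem~\ref{t:1}. Section~\ref{sec-4} contains the potential theory of unimodal processes, from which Theorems~\ref{t:2} and~\ref{t:3} are deduced in Section~\ref{sec-5}.

\section{Girsanov densities: Entropy and Hellinger integrals}\label{sec-2}

For admissible $F$, let $M^F$ be the purely discontinuous square-integrable martingale additive functional with jumps $F(X_{t-},X_t)$. Its brackets are
$$
 [M^F]_t=\sum_{s\le t}F^2(X_{s-},X_s),\qquad
 \langle M^F\rangle_t=A^F_t:=\int_0^th_F(X_s)\,dH_s .
$$
Its stochastic exponential
\begin{equation}\label{e:L}
 L^F_t=\exp\Big(M^F_t-\sum_{s\le t}\big(F-\log(1+F)\big)(X_{s-},X_s)\Big)
\end{equation}
is a positive local martingale and a multiplicative functional. Following \cite[Section 62]{Sh}, we define the probability measure $\Pp^F_x$ on paths with lifetime $\zeta\le\infty$ by
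$$
 \Pp^F_x(\Gamma\cap\{t<\zeta\})=\E_x[L^F_t;\Gamma],\qquad\Gamma\in\MM_t .
$$
Thus the transformed process may explode. By the martingale convergence theorem for densities, the absolutely continuous part of $\Pp_x^F$ with respect to $\Pp_x$ is $L^F_\infty\,\Pp_x$. Since $A^F$ is continuous and $[M^F]-A^F=M^{F^2}$, Yor's product formula gives
\begin{equation}\label{e:yor}
 (L^F_t)^2=L_t^{2F+F^2}\,e^{A^F_t}.
\end{equation}
Parts (a) and (b) of the next lemma are essentially in \cite[Section 2]{SV}. We recall the arguments to show that symmetry plays no role.

\begin{lemma}\label{l:basic}
Let $F$ be admissible with $b^{-1}\le1+F\le b$. There is $c_b\in(0,1]$, depending only on $b$, such that the following holds for every $x$.
\begin{enumerate}
\item $\{L^F_\infty>0\}=\{[M^F]_\infty<\infty\}=\{A^F_\infty<\infty\}$ $\Pp_x$-a.s. This event has probability one if and only if $\Pp_x\ll\Pp_x^F$, and probability zero if and only if $\Pp_x\perp\Pp_x^F$.
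\item $c_b\,\E_xA^F_\infty\le\HH(\Pp_x;\Pp_x^F)\le c_b^{-1}\,\E_xA^F_\infty$.
\item $\RR(\Pp_x;\Pp_x^F)\ge-\frac23\log\E_x\exp(-c_bA^F_\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first equality holds for every local martingale with bounded jumps larger than $-1$, see \cite[Lemma 2.1]{SV}. For the second, stop the martingale $[M^F]-A^F$ when $[M^F]$, respectively $A^F$, first exceeds $n$, and use the boundedness of the jumps. The rest follows from the Lebesgue decomposition.

(b) By \eqref{e:L}, the relative entropy on $\MM_t$ is
$$
 -\E_x\log L_t^F=\E_x\sum_{s\le t}\big(F-\log(1+F)\big)(X_{s-},X_s).
$$
It increases to $\HH(\Pp_x;\Pp_x^F)$ as $t\to\infty$, and $F-\log(1+F)\asymp F^2$.

(c) Put $F':=\sqrt{1+F}-1$. Then $|F'|\ge|F|/(1+\sqrt b)$, and \eqref{e:yor} gives $L^F=(L^{F'})^2e^{-A^{F'}}$. By the Cauchy--Schwarz inequality,
$$
 \E_x(L^F_\infty)^{1/4}\le\big(\E_xL^{F'}_\infty\big)^{1/2}\big(\E_xe^{-A^{F'}_\infty/2}\big)^{1/2}\le\big(\E_xe^{-c_bA^F_\infty}\big)^{1/2}.
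$$
Since $\E_xL^F_\infty\le1$, H\"older's inequality gives $\E_x(L_\infty^F)^{1/2}\le\big(\E_x(L_\infty^F)^{1/4}\big)^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(c)]
Write $L=L^F$ and $A=A^F$. By Lemma~\ref{l:basic}(b), there is $a>0$ which bounds both $\HH(\Pp_x;\Pp^F_x)=-\E_x\log L_\infty$ and $\E_xA_\infty$ for all $x$. Set $T_0:=0$ and $T_n:=\inf\{t:A_t>2an\}$ for $n\ge1$. We have $\E_x\log^-L_\infty\le a+1$. Markov's inequality therefore gives
$$
 \Pp_x(T_1=\infty)\ge\tfrac12,\qquad\Pp_x\big(L_\infty<e^{-4(a+1)}\big)\le\tfrac14 .
$$
Hence $\E_x[L_\infty;T_1=\infty]\ge\eta:=\frac14e^{-4(a+1)}$, and $\E_x[L_{T_1};T_1<\infty]\le1-\eta$ by optional stopping. Iterating with the strong Markov property, we get
$$
 \E_x[L_\infty;T_n<\infty]\le\E_x[L_{T_n};T_n<\infty]\le(1-\eta)^n .
$$
By \eqref{e:yor}, $\E_xL_T^2\le e^{2an}$ for every stopping time $T\le T_n$. So $\E_xL_{T_n}=1$ and $\E_xL_\infty\ge1-(1-\eta)^n$ for all $n$. This proves $\Pp_x^F\ll\Pp_x$. For $1<p<2$, H\"older's inequality yields
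$$
 \E_xL_\infty^p=\sum_{n\ge0}\E_x[L_\infty^p;\,T_n<\infty=T_{n+1}]\le\sum_{n\ge0}(1-\eta)^{n(2-p)}e^{2a(n+1)(p-1)} .
$$
The series converges for $p$ close to $1$. Finally, $\HH(\Pp^F_x;\Pp_x)=\E_x[L_\infty\log L_\infty]\le\E_xL_\infty^p/(p-1)$.
\end{proof}

\section{Integrability of additive functionals}\label{sec-3}

Let $A$ be a positive continuous additive functional of $X$ with $\E_xA_t<\infty$ for all $x$ and $t$. For $f\ge0$ put
$$
 A(f):=\int_0^\infty f(X_t)\,dA_t,\qquad Vf(x)=\nu_x(f):=\E_xA(f).
$$
Fix $o\in E$ and let $\pi(B):=\Pp_o(X_t\in B\text{ for some }t\ge0)$. We call $B$ \emph{transient} if, $\Pp_o$-a.s., $X_t\notin B$ for all large $t$. By the Borel--Cantelli lemma, a union of transient sets $B_n$ with $\sum_n\pi(B_n)<\infty$ is transient.

We use three standard facts, cf.\ \cite{BG}. The first is Kac's formula $\E_xA(f)^2=2\nu_x(f\,Vf)$. The second is the maximum principle: if $Vf\le\lambda$ on $\{f>0\}$, then $Vf\le\lambda$ everywhere. Third, if $\nu_o(f)<\infty$, then $Vf(X_t)$ is a right-continuous $\Pp_o$-supermartingale which tends to zero and is dominated by $\E_o[A(f)\mid\MM_t]$. By Doob's inequalities, for $\lambda>0$,
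\begin{equation}\label{e:doob}
 \{Vf>\lambda\}\text{ is transient},\quad
 \pi(Vf>\lambda)\le\frac{\nu_o(f)}\lambda,\quad
 \E_o\sup_{t\ge0}Vf(X_t)^2\le4\,\E_oA(f)^2 .
\end{equation}
Level sets of excessive functions are only nearly Borel. Where necessary, we replace such a set by a Borel subset which differs from it by a null set for the measure $\nu_x$ under consideration.

\begin{prop}\label{p:FE}
The following statements are equivalent.
\begin{enumerate}
\item[\upshape(i)] If $0\le f\le1$ and $A(f)<\infty$ $\Pp_o$-a.s., then $\nu_o(f)<\infty$.
\item[\upshape(ii)] $\nu_o(B)<\infty$ for every transient Borel set $B$.
\item[\upshape(iii)] There are $\epsilon,C_1>0$ and a Borel set $D$ with $\nu_o(D)<\infty$ such that $\nu_o(B)\le C_1\pi(B)$ for all transient $B\subset E\setminus D$ with $\pi(B)\le\epsilon$.
\item[\upshape(iv)] \eqref{e:second} holds for some $C$ and some Borel set $D$ with $\nu_o(D)<\infty$.
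\end{enumerate}
\end{prop}
\begin{proof}
(i)$\Rightarrow$(ii). Take $f=\I_B$.

(ii)$\Rightarrow$(iii). There are $\epsilon,M>0$ such that $\nu_o(B)\le M$ for all transient $B$ with $\pi(B)\le2\epsilon$. Otherwise we could find transient sets $B_n$ with $\pi(B_n)\le2^{-n}$ and $\nu_o(B_n)\ge n$, and their union would contradict (ii).

Put $C_1:=M/\epsilon$. Call a transient Borel set $B$ \emph{bad} if $\pi(B)\le\epsilon$ and $\nu_o(B)>C_1\pi(B)$. We claim that disjoint bad sets $B_1,\dots,B_n$ satisfy $\sum_i\pi(B_i)\le\epsilon$ and $\sum_i\nu_o(B_i)\le M$. Indeed, if this holds for $n-1$ sets, then $\sum_{i\le n}\pi(B_i)\le2\epsilon$, and so
$$
 M\ge\sum_{i\le n}\nu_o(B_i)>\frac M\epsilon\sum_{i\le n}\pi(B_i).
$$
Bad sets have positive measure. Hence a maximal disjoint family of bad sets is countable, and its union $D$ satisfies $\nu_o(D)\le M$. By maximality, $E\setminus D$ contains no bad set.

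(iii)$\Rightarrow$(iv). Let $B\subset E\setminus D$. We may assume that $m:=\nu_o(B)\in(0,\infty)$. Put $v:=V\I_B$ and $I:=\int_Bv\,d\nu_o$. Suppose first that $v$ is bounded on $B$, so that $I<\infty$. By \eqref{e:doob}, (iii) applies to $B\cap\{v>\lambda\}$ whenever $\lambda\ge m/\epsilon$. Therefore
$$
 \int_B\Big(v-\frac m\epsilon\Big)_+^2d\nu_o\le C_1\int_0^\infty2\lambda\,\pi(v>\lambda)\,d\lambda
 =C_1\,\E_o\sup_{t\ge0}v(X_t)^2\le8C_1I .
$$
The Cauchy--Schwarz inequality gives $I\le m^2/\epsilon+\sqrt{8C_1mI}$, whence $I\le2m^2/\epsilon+8C_1m$. In general, apply this to $B\cap\{v\le n\}$ and let $n\to\infty$. This is enough, because $\pi(v=\infty)=0$ by \eqref{e:doob}.

(iv)$\Rightarrow$(i). Let $u(x):=\E_xe^{-A(f)}$. By the Markov property,
$$
 \nu_o(fu\I_B)=\E_o\int_0^\infty e^{-A(f)\circ\theta_t}(f\I_B)(X_t)\,dA_t .
$$
For $B=E$ the right-hand side equals $\E_o[1-e^{-A(f)}]\le1$. For $B=\{u=0\}$ we obtain $\nu_o(f\I_{\{u=0\}})=0$, since the exponential is a.s.\ positive. Hence the functions $f_n:=f\,\I_{E\setminus D}\,(1\wedge nu)$ satisfy
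$$
 m_n:=\nu_o(f_n)\le n,\qquad m_n\uparrow\nu_o(f\I_{E\setminus D}).
$$
Write $f_n=\int_0^1\I_{\{f_n>s\}}\,ds$. Minkowski's inequality, Kac's formula and \eqref{e:second} give
$$
 \big(\E_oA(f_n)^2\big)^{1/2}\le\sqrt{2C}\int_0^1\Big(\nu_o(f_n>s)^{1/2}+\nu_o(f_n>s)\Big)ds\le\sqrt{2C}\,\big(m_n^{1/2}+m_n\big).
$$
If $m_n\to\infty$, the Paley--Zygmund inequality yields $\liminf_n\Pp_o(A(f)\ge m_n/2)\ge1/(8C)$. This contradicts $A(f)<\infty$ a.s. Thus $\nu_o(f)\le\nu_o(D)+\sup_nm_n<\infty$.
\end{proof}

\begin{prop}\label{p:BE}
The following statements are equivalent.
\begin{enumerate}
\item[\upshape(i)] If $0\le f\le1$ and $A(f)<\infty$ $\Pp_o$-a.s., then $\sup_x\nu_x(f)<\infty$.
\item[\upshape(ii)] $\sup_x\nu_x(B)<\infty$ for every transient Borel set $B$.
\item[\upshape(iii)] \eqref{e:first} holds for some $C$.
\end{enumerate}
\end{prop}
\begin{proof}
Again, (i) implies (ii). If (iii) fails, there are $x_n$ and $B_n$ with $\nu_{x_n}(B_n)>4^n(1+\nu_o(B_n))$. Put $\lambda_n:=2^n(1+\nu_o(B_n))$ and $B_n':=B_n\cap\{V\I_{B_n}>\lambda_n\}$. By \eqref{e:doob}, $B_n'$ is transient and $\pi(B_n')\le2^{-n}$. The maximum principle gives $V\I_{B_n\setminus B_n'}\le\lambda_n$, so $\nu_{x_n}(B_n')\ge4^n-2^n$. The transient set $\bigcup_nB_n'$ then violates (ii).

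Assume (iii). Integration over $B$ gives \eqref{e:second} with $D=\emptyset$. If $f$ is as in (i), then $\nu_o(f)<\infty$ by Proposition~\ref{p:FE}. Hence $\nu_x(f)=\int_0^1\nu_x(f>s)\,ds\le C(1+\nu_o(f))$ for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(a) and (b)]
Take $A=A^\Phi$. If $|F|\le\Phi$, then $A^F_\infty=A(f)$ with $f=h_F/h_\Phi\in[0,1]$, where we put $f=0$ if $h_\Phi\in\{0,\infty\}$. By Lemma~\ref{l:basic}, statement (i) of Proposition~\ref{p:FE} implies $(\FE_o)$, and statement (i) of Proposition~\ref{p:BE} implies $(\BE_o)$.

Conversely, let $B$ be a transient Borel set and define
\begin{equation}\label{e:FB}
 F(x,y):=\Phi(x,y)\,\I_{\{x\in B\text{ or }y\in B\}} .
\end{equation}
The sum $\sum_t\I_B(X_t)\Phi^2(X_{t-},X_t)$ is $\Pp_o$-a.s.\ finite by transience. So is $\sum_t\I_B(X_{t-})\Phi^2(X_{t-},X_t)$, by Lemma~\ref{l:basic}(a), because $A(\I_B)<\infty$. Hence $\Pp_o\ll\Pp_o^F$. On the other hand, $h_F\ge\I_Bh_\Phi$, so $\HH(\Pp_x;\Pp^F_x)\ge c_b\,\nu_x(B)$. Thus $(\FE_o)$ and $(\BE_o)$ imply statement (ii) of the respective proposition.
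\end{proof}

If $\Phi$ is symmetric, so is \eqref{e:FB}. Restricting $(\FE_o)$ and $(\BE_o)$ to symmetric non-negative $F$, as in \cite{SV,VW}, then leads to the same criteria.

\begin{example}
Condition \eqref{e:second} cannot be replaced by Hardy's inequality for general symmetric processes. Let $X$ be the rate one simple random walk on the $3$-regular tree, and let $\Phi=1$ off the diagonal. Then $h_\Phi=1$ satisfies Hardy's inequality, because the walk has a spectral gap. The subtree behind a vertex at distance $n$ from $o$ is hit with probability $2^{-n}$ and has infinite $\nu_o$-measure. Choose a finite subset $B_n$ of it with $\nu_o(B_n)\ge n$. Then $\bigcup_nB_n$ is transient and has infinite measure, so $(\FE_o)$ fails.
\end{example}

\section{Isotropic unimodal L\'evy processes}\label{sec-4}

From now on $X$ is an isotropic unimodal L\'evy process satisfying \eqref{e:S}, with L\'evy measure $J$. In this section $c,c_1,\dots$ denote positive constants depending only on $d,\alpha,c_0$.

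The exponent $\psi$ is continuous, positive off the origin, and tends to infinity at infinity. By \eqref{e:S}, $\psi(\xi)/|\xi|^\alpha$ is bounded away from zero for $0<|\xi|\le1$. Hence
\begin{equation}\label{e:gauss}
 \int e^{-|x|^2/r^2}g(x)\,dx=(4\pi)^{-d/2}\int\frac{e^{-|\xi|^2/4}}{\psi(\xi/r)}\,d\xi<\infty ,
\end{equation}
so $X$ is transient. We use the excessive version of $g$, which is lower semicontinuous, radial and non-increasing. We write $g(r)$ for its value at $|x|=r$, and
$$
 U(r):=\int_{B(0,r)}g(x)\,dx,\qquad v(r):=|B(0,r)|,\qquad\tau_r:=\inf\{t\ge0:|X_t|\ge r\}.
$$
Since $\int g=\infty$, we have $0<g(r)<\infty$ for $r>0$, and $U$ is an increasing bijection of $(0,\infty)$. Monotonicity of $g$ gives
\begin{equation}\label{e:mono}
 g(r)\le\frac{U(r)}{v(r)},\qquad G\I_{B(0,r)}\le U(r),\qquad U(\lambda r)\le\lambda^dU(r)\quad(\lambda\ge1).
\end{equation}

We recall some potential theory, see \cite[Chapter VI]{BG} and \cite{FOT}. Let $T_Q$ be the hitting time of $Q$. A compact set $Q$ carries an equilibrium measure $e_Q$ with $Ge_Q(x)=\Pp_x(T_Q<\infty)$ and total mass $\Cp(Q)$. This measure does not charge polar sets, and $Ge_Q=1$ on $Q$ outside a polar set. If a measure $\eta$ is carried by an open set $O$, then $G\eta(x)=\E_x[G\eta(X_{T_O});T_O<\infty]$. Taking $O=\{g>\lambda\}$ and using that $g$ is excessive, we obtain
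\begin{equation}\label{e:dom}
 \eta\text{ is carried by }\{g>\lambda\}\text{ and }G\eta\le1\quad\Longrightarrow\quad G\eta\le g/\lambda .
\end{equation}
The dual form of Hardy's inequality \cite[Section 1.5]{FOT} is
\begin{equation}\label{e:dual}
 \iint g(z-y)f(y)f(z)\,w(y)w(z)\,dy\,dz\le\Lambda(w)\int f^2w\,dy,\qquad f\ge0 .
\end{equation}
Maz'ya's theorem (\cite{Ma}; for Dirichlet forms see \cite[Section 2.4]{FOT}) states that
\begin{equation}\label{e:mazya}
 \Lambda'(w)\le\Lambda(w)\le4\Lambda'(w),
\end{equation}
where $\Lambda'(w)$ is the least constant such that $\int_Qw\le\Lambda'(w)\Cp(Q)$ for all compact $Q$.

For $d\ge3$ the following estimates are essentially due to Grzywny \cite{Gr}.

\begin{lemma}\label{l:U}
For $r,R>0$, $\lambda\ge1$ and $|x|<r$,
\begin{enumerate}
\item $\Cp(\overline B(0,r))\le2^dv(r)/U(r)$;
\item $U(\lambda r)\le c\,\lambda^\alpha U(r)$;
\item $J(|z|\ge r)\le c/U(r)$ and $\Pp_x(|X_{\tau_r}|\ge R)\le c\,U(r)/U(R)$.
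\end{enumerate}
\end{lemma}
\begin{proof}
(a) Integrate $Ge_{\overline B(0,r)}\le1$ over $B(0,2r)$.

(b) By \eqref{e:mono}, the left-hand side of \eqref{e:gauss} is comparable to $U(r)$. Apply \eqref{e:S} with $n=\lceil\lambda\rceil$ to the right-hand side.

(c) By (b) we can fix $\lambda$ such that $g(\lambda r)v(r)\le\lambda^{-d}U(\lambda r)\le U(r)/2$ for all $r$. The strong Markov property gives $U(r)\le\E_0\tau_{(\lambda+1)r}+g(\lambda r)v(r)$. A jump of size at least $2(\lambda+1)r$ forces $X$ to leave $B(0,(\lambda+1)r)$. Hence
$$
 \tfrac12U(r)\le\E_0\tau_{(\lambda+1)r}\le1/J\big(|z|\ge2(\lambda+1)r\big),
$$
and the first estimate follows from \eqref{e:mono}. For $R\ge2r$ the L\'evy system formula gives $\Pp_x(|X_{\tau_r}|\ge R)\le J(|z|\ge R/2)\,\E_x\tau_r$, and $\E_x\tau_r\le U(r)$. For $R<2r$ the second estimate is trivial, since $U(r)/U(R)\ge2^{-d}$.
\end{proof}

The function $g$ need not be doubling. It is, however, stable under shifts which are small when measured by $U$. This is the only pointwise regularity that we need.

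\begin{lemma}\label{l:shift}
There is $K=K(d)\ge1$ such that, for $x\ne0$,
$$
 U(|z|)\le U(|x|)/K\quad\Longrightarrow\quad K^{-1}g(x)\le g(x+z)\le Kg(x).
$$
\end{lemma}
\begin{proof}
Suppose that $r,s>0$ and $U(4s)\le U(r)/2$, and let $|y|=r+s$. If $4s<|u|<r$ and $u\cdot y\le-\frac34|u||y|$, then
$$
 |y+u|^2\le|y|^2-\tfrac12|u||y|\le|y|^2-2s|y|=r^2-s^2 .
$$
Let $\sigma=\sigma(d)>0$ be the proportion of directions allowed for $u$. Then
$$
 G\I_{B(0,r)}(y)\ge\sigma\big(U(r)-U(4s)\big)\ge\tfrac\sigma2U(r).
$$
By \eqref{e:mono} and \eqref{e:dom}, $G\I_{B(0,r)}\le U(r)\,g/g(r)$. Hence $g(r+s)\ge\frac\sigma2g(r)$.

Put $K:=\max(2^{3d+1},2/\sigma)$, and let $z\neq0$ satisfy $U(|z|)\le U(|x|)/K$. By \eqref{e:mono}, $|z|\le|x|/2$ and $U(4|z|)\le\frac12U(|x|/2)$. We may therefore use the previous estimate with $s=|z|$, both for $r=|x|$ and for $r=|x|-|z|$.
\end{proof}

\begin{lemma}\label{l:shell}
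Let $0<s<R$, and let $\mu$ be a measure with $\mu(B(x,r))\le m\,v(r)$ for all $r\ge s$. Then
$$
 \int_{s\le|y-x|<R}g(y-x)\,\mu(dy)\le m\,U(R).
$$
In particular, for all $w\ge0$ and $x\in\R^d$,
\begin{equation}\label{e:shell}
 \int_{s\le|y-x|<R}g(y-x)\,w(y)\,dy\le2^d\Lambda(w)\,\frac{U(R)}{U(s)} .
\end{equation}
\end{lemma}
\begin{proof}
The non-empty superlevel sets of $k(y):=g(|y-x|\vee s)\I_{B(x,R)}(y)$ are balls with centre $x$ and radius at least $s$. Hence $\int k\,d\mu\le m\int k\,dy\le m\,U(R)$. For $\mu=w\,dy$ we can take $m=2^d\Lambda(w)/U(s)$, by \eqref{e:mazya} and Lemma~\ref{l:U}(a).
\end{proof}

We come to the main estimate of this section.

\begin{thm}\label{t:jensen}
If $w\ge0$ and $\Lambda(w)<\infty$, then for all $x\in\R^d$
$$
 e^{-Gw(x)}\le\E_x\exp\Big(-\int_0^\infty w(X_t)\,dt\Big)\le\exp\Big(-\frac{c\,Gw(x)}{1+\Lambda(w)}\Big).
$$
\end{thm}
\begin{proof}
The lower bound is Jensen's inequality. For the upper bound we may take $x=0$, since $\Lambda$ is translation invariant. It is enough to treat the case $\Lambda:=\Lambda(w)\le\Lambda_0$, where $\Lambda_0=\Lambda_0(d,\alpha,c_0)\in(0,1]$ is chosen below. The general case follows by replacing $w$ with the smaller function $\Lambda_0w/(1+\Lambda(w))$.

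For $j\in\Z$ define $r_j$ by $U(r_j)=2^j$, and put
$$
 Z_j:=\{r_j\le|y|<r_{j+1}\},\qquad w_j:=w\I_{Z_j},\qquad a_j:=Gw_j(0),\qquad q_j:=\frac{a_j}{2K}.
$$
Then $\sum_ja_j=Gw(0)$, and $a_j\le2^{d+1}\Lambda$ by \eqref{e:shell}. Let $\ell=\ell(d,\alpha,c_0)$ be a large integer with $2^\ell\ge2K$.

\medskip\noindent\emph{Step 1: one annulus.}
Let $Y:=\int_0^{\tau_{r_{j+\ell}}}w_j(X_t)\,dt$. We claim that
\begin{equation}\label{e:one}
 \E_xe^{-2Y}\le e^{-q_j}\qquad\text{for }|x|<r_{j-\ell}.
\end{equation}
For such $x$ and for $y\in Z_j$, Lemma~\ref{l:shift} gives $K^{-1}g(y)\le g(y-x)\le Kg(y)$. Thus $Gw_j(x)\ge2q_j$. Moreover, $y\in Z_j$ implies
$$
 g(y)\,v(r_{j+2})\ge U(r_{j+2})-U(r_{j+1})=2^{j+1}.
$$
If $|z|\ge r_{j+\ell}$, then Lemma~\ref{l:shift}, \eqref{e:mono} and Lemma~\ref{l:U}(b) show that, for large $\ell$,
$$
 \frac{g(z-y)}{g(y)}\le K\,\frac{g(r_{j+\ell})}{g(y)}\le K2^{\ell-1}\Big(\frac{r_{j+2}}{r_{j+\ell}}\Big)^d\le c\,2^{\ell(1-d/\alpha)}\le\frac1{2K}.
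$$
So $Gw_j(z)\le q_j$, and consequently
$$
 \E_xY=Gw_j(x)-\E_xGw_j(X_{\tau_{r_{j+\ell}}})\ge q_j .
$$
By Kac's formula,
$$
 \E_xY^2\le2K\iint g(y)g(z-y)\,w_j(y)w_j(z)\,dz\,dy .
$$
Define $s$ by $U(s)=2^j/K$. If $|z-y|<s$, then $g(y)\le\sqrt{Kg(y)g(z)}$ by Lemma~\ref{l:shift}. By \eqref{e:dual} with $f=\sqrt g\,\I_{Z_j}$, this part of the double integral is at most $\sqrt K\Lambda a_j$. On the remaining part we have $s\le|z-y|<2r_{j+1}$, and \eqref{e:shell} bounds the integral in $z$ by $2^{2d+1}K\Lambda$. Hence $\E_xY^2\le c_1\Lambda q_j$.

Choose $\Lambda_0$ so small that $2c_1\Lambda_0\le1$ and $2^{d+1}\Lambda_0\le1$. Then $q_j\le1$, and \eqref{e:one} follows from $e^{-2Y}\le1-2Y+2Y^2$.

\medskip\noindent\emph{Step 2: annuli which are jumped over.}
Let $S$ be a finite subset of one residue class modulo $3\ell$. Put
$$
 \sigma_j:=\tau_{r_{j-2\ell}},\qquad\xi_j:=\I_{\{|X_{\sigma_j}|<r_{j-\ell}\}} .
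$$
We claim that, for $j_1<\dots<j_n$ in $S$,
\begin{equation}\label{e:skip}
 \Pp_0(\xi_{j_1}=\dots=\xi_{j_n}=0)\le4^{-n}.
\end{equation}
Set $\sigma_{j_0}:=0$, and split $\{1,\dots,n\}$ into maximal intervals on which $i\mapsto\sigma_{j_i}$ is constant. On the event in \eqref{e:skip}, each such interval $\{k,\dots,m\}$ satisfies
$$
 \sigma_{j_{k-1}}<\sigma_{j_k}\qquad\text{and}\qquad|X_{\sigma_{j_k}}|\ge r_{j_m-\ell}.
$$
For fixed $k$ and $m$ this event belongs to $\MM_{\sigma_{j_k}}$. By Lemma~\ref{l:U}(c), its conditional probability given $\MM_{\sigma_{j_{k-1}}}$ is at most
$$
 c\,2^{-\ell-(j_m-j_k)}\le c\,2^{-\ell(m-k+1)}\le8^{-(m-k+1)},
$$
provided that $\ell$ is large. So each of the $2^{n-1}$ partitions into intervals contributes at most $8^{-n}$, which proves \eqref{e:skip}.

Expanding the product below, and using \eqref{e:skip} and $e^{q_j}-1\le2q_j$, we find
\begin{equation}\label{e:xi}
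\begin{aligned}
 \E_0e^{-\sum_Sq_j\xi_j}
 &=e^{-\sum_Sq_j}\,\E_0\prod_{j\in S}\big(1+(e^{q_j}-1)(1-\xi_j)\big)\\
 &\le e^{-\sum_Sq_j}\prod_{j\in S}\big(1+\tfrac12q_j\big)\le e^{-\frac12\sum_Sq_j}.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Let $Y_j:=\int_{\sigma_j}^{\sigma_{j+3\ell}}w_j(X_t)\,dt$. By \eqref{e:one} and the strong Markov property, $\E_0[e^{-2Y_j}\mid\MM_{\sigma_j}]\le e^{-q_j\xi_j}$. Successive conditioning gives
$$
 \E_0\exp\sum_{j\in S}(q_j\xi_j-2Y_j)\le1 .
$$
By the Cauchy--Schwarz inequality and \eqref{e:xi},
$$
 \E_0e^{-\int_0^\infty w(X_t)\,dt}\le\E_0e^{-\sum_SY_j}\le\big(\E_0e^{-\sum_Sq_j\xi_j}\big)^{1/2}\le e^{-\frac14\sum_Sq_j}.
$$
Let $S$ increase to the residue class on which the sum of the $q_j$ is largest. In the limit the right-hand side is at most $\exp(-Gw(0)/(24K\ell))$, also if $Gw(0)=\infty$.
\end{proof}

The next result recovers Hardy's inequality from information at a single starting point.

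\begin{prop}\label{p:nec}
Let $w\ge0$ and $\epsilon,C_1>0$. Assume that $\int_Qgw\le C_1Ge_Q(0)$ for all compact sets $Q\not\ni0$ with $Ge_Q(0)\le\epsilon$. Then $\Lambda(w)<\infty$.
\end{prop}
\begin{proof}
The sets $S_n:=\{y\ne0:2^{-n-1}<g(y)\le2^{-n}\}$, $n\in\Z$, partition $\R^d\setminus\{0\}$. If $S_n\ne\emptyset$, then $\{g>2^{-n-1}\}$ is a ball $B(0,R)$, and $2^{-n}\le2U(R)/v(R)$. Let $Q\subset S_n$ be compact and contained in a closed ball of radius $\delta R$. By Lemma~\ref{l:U},
$$
 Ge_Q(0)\le2^{-n}\Cp(Q)\le2^{d+1}\delta^d\,\frac{U(R)}{U(\delta R)}\le c\,\delta^{d-\alpha}\le\epsilon
$$
for a small $\delta$ which does not depend on $n$. The assumption now gives $\int_Qw\le2C_1\Cp(Q)$. Covering $B(0,R)$ by $N_0=N_0(d,\delta)$ such balls, we obtain
\begin{equation}\label{e:level}
 \int_Qw\le2N_0C_1\Cp(Q)\qquad\text{for all }n\text{ and all compact }Q\subset S_n .
\end{equation}

Now let $Q$ be any compact set, and let $Q_n\subset Q\cap S_n$ be compact. Split $e_Q=e_n'+e_n''$, where $e_n'$ is the restriction of $e_Q$ to $\{g>2^{1-n}\}$. By \eqref{e:dom}, $Ge_n'\le2^{n-1}g\le\frac12$ on $Q_n$. Thus $Ge_n''\ge\frac12$ holds $e_{Q_n}$-a.e. Again by \eqref{e:dom}, $Ge_{Q_n}\le2^{n+1}g$. Therefore
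$$
 \Cp(Q_n)\le2\int Ge_n''\,de_{Q_n}=2\int Ge_{Q_n}\,de_n''\le4\int2^ng\,\I_{\{2^ng\le2\}}\,de_Q .
$$
Summing the geometric series gives $\sum_n\Cp(Q_n)\le16\Cp(Q)$. By \eqref{e:level} and inner regularity, $\int_Qw\le32N_0C_1\Cp(Q)$. The claim follows from \eqref{e:mazya}.
\end{proof}

\begin{prop}\label{p:kato}
For all $w\ge0$ and $x\in\R^d$ we have $Gw(x)\le K\,Gw(0)+c\,\kappa(w)$.
\end{prop}
\begin{proof}
Let $x\ne0$ and define $R$ by $U(R)=KU(|x|)$. Suppose that $g(y-x)>Kg(y)$. Then $|y-x|<|y|$, so $|y|>|x|/2$. Also $|y-x|<R$, by Lemma~\ref{l:shift}. With $\mu(dy):=\I_{\{|y|>|x|/2\}}w(y)\,dy$ this gives
$$
 Gw(x)\le K\,Gw(0)+\kappa(w)+\int_{|x|/2\le|y-x|<R}g(y-x)\,\mu(dy).
$$
Put $s:=|x|/8$. If $\mu(B(z,s))>0$, then $s<|z|/2$. Hence $\int_{B(z,s)}g(y-z)\,\mu(dy)\le\kappa(w)$ for every $z$. Integrating over $z\in B(x,2r)$, we get
$$
 U(s)\,\mu(B(x,r))\le2^d\kappa(w)\,v(r),\qquad r\ge|x|/2 .
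$$
By Lemma~\ref{l:shell} and \eqref{e:mono}, the remaining integral is at most $2^d\kappa(w)U(R)/U(s)\le16^dK\kappa(w)$.
\end{proof}

\section{Proofs of Theorems~\ref{t:2} and~\ref{t:3}}\label{sec-5}

For a L\'evy process we have $\E_xA_\infty^F=Gh_F(x)$ and $\nu_x(dy)=g(y-x)h_\Phi(y)\,dy$. We shall use the following standard zero--one law.

\begin{lemma}\label{l:01}
For admissible $F$, either $\Pp_x\ll\Pp_x^F$ for all $x$, or $\Pp_x\perp\Pp_x^F$ for all $x$.
\end{lemma}
\begin{proof}
Since $A^F_t<\infty$ a.s., the function $\phi(x):=\Pp_x(A^F_\infty<\infty)$ satisfies $\phi=p_t*\phi$. It is therefore continuous, and constant by the Choquet--Deny theorem. As $\phi(X_t)\to\I_{\{A_\infty^F<\infty\}}$ a.s., the constant is $0$ or $1$. Now apply Lemma~\ref{l:basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
(a) Lemma~\ref{l:basic}(c) and Theorem~\ref{t:jensen} with $w=c_bh_F$ give
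$$
 \RR(\Pp_x;\Pp_x^F)\ge\frac{c\,c_b\,Gh_F(x)}{1+\Lambda(h_F)} .
$$
Together with Lemma~\ref{l:basic}(b), this proves \eqref{e:main}.

For the converse, let $Q\subset B(0,R_0)$ be compact, $F(x,y):=\I_Q(x)\Phi(x,y)$ and $b:=1+\sup\Phi$. On $\{T_Q=\infty\}$ we have $A^F_\infty=0$, hence $L^F_\infty=1$ a.s. Thus $\RR(\Pp_x;\Pp_x^F)\le-2\log(1-Ge_Q(x))$. Since $g$ vanishes at infinity, there is $R_1$ such that $Ge_Q(x)\le\frac12$ for $|x|\ge R_1$. For these $x$,
$$
 c_b\,G(\I_Qh_\Phi)(x)\le\HH(\Pp_x;\Pp_x^F)\le4C'\,Ge_Q(x).
$$
Integration over $R_1\le|x|<R$ yields, for large $R$,
$$
 c_b\big(U(R-R_0)-U(R_1)\big)\int_Qh_\Phi\le4C'\,U(R)\Cp(Q).
$$
As $R\to\infty$ we have $U(R)\to\infty$, and $U(R-R_0)/U(R)\to1$ by \eqref{e:mono}. So \eqref{e:mazya} gives $\Lambda(h_\Phi)\le16C'/c_b$.

\medskip\noindent
(b) Assume that $h_\Phi=w_1+w_2$ as stated, $|F|\le\Phi$ and $\Pp_o\ll\Pp_o^F$. Put $w:=h_F\wedge w_2$. Then $\int_0^\infty w(X_t)\,dt<\infty$ $\Pp_o$-a.s., so $Gw(o)<\infty$ by Theorem~\ref{t:jensen}. Since $h_F\le w_1+w$, the entropy is finite by Lemma~\ref{l:basic}(b).

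Conversely, assume $(\FE_o)$. By translation we may take $o=0$. By Theorem~\ref{t:1}(a), statement (iii) of Proposition~\ref{p:FE} holds for $A=A^\Phi$. Let $D$ be the set given there, and put $w_1:=h_\Phi\I_D$ and $w_2:=h_\Phi\I_{\R^d\setminus D}$. Then $Gw_1(0)=\nu_0(D)<\infty$. Bounded sets are transient, so we may apply (iii) to $Q\setminus D$ for every compact $Q\not\ni0$ with $Ge_Q(0)\le\epsilon$. Proposition~\ref{p:nec} now shows that $\Lambda(w_2)<\infty$.

\medskip\noindent
(c) By Lemma~\ref{l:01}, $(\BE_o)$ does not depend on $o$, so we take $o=0$. If $\kappa(h_\Phi)<\infty$, then Proposition~\ref{p:kato} with $w=\I_Bh_\Phi$ gives \eqref{e:first}, and $(\BE_0)$ follows from Theorem~\ref{t:1}(b). The dichotomy and the bound on both entropies follow from Lemma~\ref{l:01} and Theorem~\ref{t:1}(c).

Conversely, $(\BE_0)$ implies both \eqref{e:first} and the decomposition in (b). For $B=B(x,|x|/2)$, \eqref{e:shell} gives $\nu_0(B)\le Gw_1(0)+6^d\Lambda(w_2)$. By \eqref{e:first}, $\nu_x(B(x,|x|/2))$ is bounded in $x$. This means that $\kappa(h_\Phi)<\infty$.
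\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
We use two known facts about the stable process and symmetric admissible $F$. First, $\Pp_x\ll\Pp_x^F$ implies $\Pp_x\sim\Pp_x^F$, by \cite[Theorem 1.2(a)]{SV}. Second,
$$
 \HH(\Pp_x^F;\Pp_x)=\int\widetilde G(x,y)\int\big((1+F)\log(1+F)-F\big)(y,z)\,N(y,dz)\,dy,
$$
where the Green function $\widetilde G(x,y)$ of the transformed process is comparable to $|x-y|^{\alpha-d}$; see \cite[Sections 2 and 4]{SV} and \cite[Corollary 2.8]{So}. The inner integral is comparable to $h_F(y)$. Hence
\begin{equation}\label{e:both}
 \HH(\Pp_x^F;\Pp_x)\asymp Gh_F(x)\asymp\HH(\Pp_x;\Pp_x^F).
\end{equation}
Part (a) follows from \eqref{e:both} and \eqref{e:main}.

(b) Decreasing $\omega$ if necessary, we may assume that $\omega(r)\le1+r^\beta$. Let
$$
 \Phi(x,y):=1\wedge\Big(\omega(|x|\vee|y|)\,\frac{|x-y|^\beta}{1+|x|^\beta+|y|^\beta}\Big)\le1\wedge|x-y|^\beta .
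$$
Since $2\beta>\alpha$, the function $h_\Phi$ is bounded, and $\Phi$ is a symmetric envelope. For each $\delta\in(0,1)$ and all sufficiently large $|x|$, we have $\Phi(x,y)=1$ whenever $\delta|x|\le|y-x|\le|x|$. Therefore $|x|^\alpha h_\Phi(x)\to\infty$ as $|x|\to\infty$, and
$$
 \lim_{R\to\infty}\int_{R\le|y|<2R}g(y)h_\Phi(y)\,dy=\infty .
$$
By \eqref{e:shell}, $h_\Phi$ has no decomposition as in Theorem~\ref{t:2}(b) with $o=0$. So $(\FE_0)$ fails, and by Proposition~\ref{p:FE} there is a transient set $B$ with $\nu_0(B)=\infty$. The symmetric function $F$ in \eqref{e:FB} satisfies $\Pp_0\ll\Pp_0^F$ and $Gh_F(0)=\infty$. By Lemma~\ref{l:01} and the first fact above, $\Pp_x\sim\Pp_x^F$ for all $x$. As $h_F$ is bounded, the integral $Gh_F(0)$ diverges at infinity, so $Gh_F\equiv\infty$. Now \eqref{e:both} completes the proof.
\end{proof}

\begin{example}\label{ex:fuchs}
Let $X$ be as in Theorem~\ref{t:2}. Suppose that an envelope satisfies
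\begin{equation}\label{e:genfuchs}
 \Phi(x,y)\le C\Big(1\wedge\frac{U(|x-y|)}{U(|x|)}\Big)^\theta\qquad\text{for some }\theta>\tfrac12 .
\end{equation}
By Lemma~\ref{l:U}(c),
$$
 h_\Phi(x)\le C^2\int_0^12\theta s^{2\theta-1}J\big(\{z:U(|z|)>sU(|x|)\}\big)\,ds\le\frac{C''}{U(|x|)} .
$$
Hence $\kappa(h_\Phi)\le C''$, and Theorem~\ref{t:2}(c) applies. For the stable process $U(r)$ is a multiple of $r^\alpha$, so \eqref{e:fuchs} implies \eqref{e:genfuchs} with $\theta=\beta/\alpha$. For the processes in \cite{VW} we have $U(r)\asymp1/\psi(\xi)$ with $|\xi|=1/r$, so their Fuchsian condition also implies \eqref{e:genfuchs}. For $d\ge3$ the present result covers processes outside their class, such as relativistic stable processes, truncated stable processes, geometric stable processes, and sums of a Brownian motion and an independent stable process.
\end{example}

\begin{example}\label{ex:cyl}
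Let $X$ be $\alpha$-stable, let $k$ be an integer with $\alpha<k<d$, and write $x=(x',x'')\in\R^k\times\R^{d-k}$. For $\beta>\alpha/2$ put
$$
 \Phi(x,y):=1\wedge\Big(\frac{|x-y|}{1+|x'|+|y'|}\Big)^\beta .
$$
Then $h_\Phi(x)\asymp(1+|x'|)^{-\alpha}$, which does not decay along the subspace $\{x'=0\}$. The fractional Hardy inequality in $\R^k$, see \cite{He}, and $|\xi'|^\alpha\le|\xi|^\alpha$ give $\Lambda(h_\Phi)<\infty$. On the other hand, at $x=(0,x'')$ the integral defining $\kappa(h_\Phi)$ is at least a multiple of $\log|x|$ for large $|x|$. So $\kappa(h_\Phi)=\infty$. Consequently, for symmetric admissible $F$ with $|F|\le\Phi$, equivalence of the laws implies that both entropies are finite at every starting point. For some such $F$, however, they are unbounded.
\end{example}

\end{document}
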